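\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,fullpage,parskip}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vr}{\bm{r}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vg}{\bm{g}}
\newcommand{\vd}{\bm{d}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\RMp}{\texttt{RM}^+}
\newcommand{\KKT}{\mathsf{KKTGap}}
\newcommand{\BR}{\mathsf{BRGap}}
\newcommand{\urange}{u_{\mathsf{range}}}

\title{Tight Convergence Rates for Regret Matching$^+$\\
in Potential Games and Constrained Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
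\maketitle

\begin{abstract}
\emph{Regret matching$^+$ ($\RMp$)} is a standard tool for solving zero-sum games, and it can also
optimize smooth functions over products of simplices. Anagnostides et al.\ showed that it finds an
$\epsilon$-KKT point in $O_\epsilon(1/\epsilon^4)$ rounds if its regrets start large enough, and
that a lazy variant needs $O_\epsilon(1/\epsilon^8)$ rounds if they start at zero. Dewasurendra and
Jayawardhana then obtained $O_\epsilon(1/\epsilon^2)$ for alternating updates.

We show that unmodified \emph{simultaneous} $\RMp$ has bounded regret and needs
$O_\epsilon(1/\epsilon^2)$ rounds from every initialization. The bound contains a factor
$\log^2(1/\delta)$, where $\delta$ is the smallest nonzero regret norm. We prove that this factor
is necessary for smooth objectives, and we remove it in two-player potential games. For
\emph{alternating} $\RMp$ in potential games, we improve the bound from $O_\epsilon(1/\epsilon^2)$
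to $O_\epsilon(1/\epsilon)$. Both exponents are tight: in two-player potential games with at most
$m$ actions, for any fixed $m\ge4$, the worst-case number of rounds is $\Theta(1/\epsilon)$ with
alternation and $\Theta(1/\epsilon^2)$ without it.
\end{abstract}

\section{Introduction}

Regret matching \citep{Hart00} weights each action by the positive part of its cumulative regret.
The variant \emph{regret matching$^+$} \citep{Tammelin14} discards negative regret after every
update. It has no learning rate, it is unaffected by rescaling the utilities, and it was used to
solve heads-up limit poker \citep{Bowling15}.

The same algorithm can maximize a smooth function over a product of simplices: one copy runs on
each simplex and receives the corresponding partial gradient. This covers learning in
\emph{potential games}, and it works well on decision problems with imperfect recall
\citep{Tewolde26}. \citet{Source} gave the first guarantees. Their main theorem is that
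$O_\epsilon(1/\epsilon^4)$ rounds suffice to reach an $\epsilon$-KKT point. For general objectives
on several simplices, this requires initial regrets above a threshold determined by the smoothness
constant. From zero regrets they obtain $O_\epsilon(1/\epsilon^8)$, for a \emph{lazy} variant that
must know $\epsilon$.

\citet{DJ26} observed that the utility gained in an update pays for the growth of the regret
vector. They deduced constant regret for alternating play in potential games, and
$O_\epsilon(1/\epsilon^2)$ bounds on one simplex and for alternating updates on a product of
simplices. To our knowledge these are the best existing bounds, and two questions remain. Does
ordinary \emph{simultaneous} $\RMp$ converge from zero regrets, and how fast? And is
$1/\epsilon^2$ the right rate? We answer both.

\subsection{Our results}

By the \emph{standard initialization} we mean zero regrets and uniform strategies. Let $\delta$ be
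the smallest nonzero $\ell_2$ norm of a regret vector during the run, capped at $1$. These norms
never decrease, so $\delta$ is determined by each player's first nonzero regret vector. For the
non-lazy algorithm it does not depend on $\epsilon$. Our first result needs no threshold, no
laziness, and no alternation.

\begin{theorem}\label{thm:intro-smooth}
For any smooth objective over a product of simplices and any initialization, simultaneous or
alternating $\RMp$ has regret $O_\delta(\log(e/\delta))$ at all times. All but
$O_{\epsilon,\delta}(\log^2(e/\delta)/\epsilon^2)$ of its iterates are $\epsilon$-KKT points.
\end{theorem}

The hidden factors are explicit and polynomial in the other parameters
(Theorem~\ref{thm:smooth}). In particular, the KKT gap of the last iterate tends to zero.
\citet{Source} asked whether $\RMp$ can have $\Omega(\sqrt T)$ regret in a potential game.
Theorem~\ref{thm:intro-smooth} rules this out for any fixed game under simultaneous updates, as
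\citet{DJ26} did under alternating ones. It also improves the lazy bound from
$O_\epsilon(1/\epsilon^8)$ to $O_\epsilon(\log^2(1/\epsilon)/\epsilon^2)$.

Our second result goes below $1/\epsilon^2$.

\begin{theorem}\label{thm:intro-fast}
In any potential game, all but $C/(\delta\epsilon)$ iterates of alternating $\RMp$ started from
zero regrets are $\epsilon$-Nash equilibria, where $C$ depends only on the numbers of players and
actions. With two players the bound is $C/\epsilon$.
\end{theorem}

No genericity assumption is made, and $C$ does not depend on the payoffs. However, $C$ comes from
semialgebraic geometry and we do not estimate it. For large games and moderate $\epsilon$, the
$1/\epsilon^2$ bounds may therefore be smaller. We also obtain $O_\epsilon(1/\epsilon)$ for every
polynomial objective, under either update order, with the large initial regrets used by
\citet{Source} (Theorem~\ref{thm:poly}).

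Our third result shows that these rates are tight for $\RMp$.

\begin{theorem}\label{thm:intro-lower}
Under the standard initialization, the following hold in the worst case.
\begin{enumerate}
\item Simultaneous $\RMp$ needs $\Omega(1/\epsilon^2)$ rounds in $4\times4$ identical-interest
games, with $\delta=\Omega(1)$.
\item Alternating $\RMp$ needs $\Omega(1/\epsilon)$ rounds in $2\times2$ identical-interest games,
with $\delta=\Omega(1)$.
\item Under either order, $\RMp$ needs $\Omega(\log^2(1/\delta))$ rounds on $1$-smooth objectives
over two simplices with two actions each, with $\epsilon=\Omega(1)$.
\end{enumerate}
\end{theorem}

By the third item, no bound for unmodified $\RMp$ on smooth objectives can depend only on
$\epsilon$, the dimension, and the smoothness. In two-player potential games, on the other hand, a
separate argument bounds the number of bad iterates of simultaneous $\RMp$ by $256m^3/\epsilon^2$,
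where $m$ is the number of actions (Theorem~\ref{thm:twosim}). This determines how much
alternation helps.

\begin{corollary}
Fix $m\ge4$. Over two-player potential games with at most $m$ actions per player, the worst-case
number of rounds for $\RMp$ to reach an $\epsilon$-Nash equilibrium from the standard
initialization is $\Theta_\epsilon(1/\epsilon)$ with alternation and
$\Theta_\epsilon(1/\epsilon^2)$ without it.
\end{corollary}

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
Problem & Updates & Earlier bound & This paper\\
\midrule
Smooth objective & simultaneous & none & $\epsilon^{-2}\log^2(e/\delta)$\\
Smooth objective & lazy simultaneous & $\epsilon^{-8}$ [A] & $\epsilon^{-2}\log^2(1/\epsilon)$\\
Two-player potential game & simultaneous & none in general & $\epsilon^{-2}$ (tight)\\
Potential game & alternating & $\delta^{-2}\epsilon^{-2}$ [DJ] & $\delta^{-1}\epsilon^{-1}$\\
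Potential game & lazy alternating & $\epsilon^{-2}$ [DJ] & $\epsilon^{-1}\log(1/\epsilon)$\\
Two-player potential game & alternating & $\delta^{-2}\epsilon^{-2}$ [DJ] & $\epsilon^{-1}$ (tight)\\
Polynomial, large initial regrets & either & $\epsilon^{-2}$ [DJ, alternating] & $\epsilon^{-1}$\\
\bottomrule
\end{tabular}
\caption{Rounds to reach accuracy $\epsilon$, with the dependence on dimension, degree, and
smoothness suppressed. Regrets start at zero except in the last row. [A] is \citet{Source} and
[DJ] is \citet{DJ26}, whose bounds use their own version of $\delta$.}
\label{tab}
\end{table}

Each theorem rests on a different idea. For Theorem~\ref{thm:intro-smooth}, a player's squared
movement is bounded by the increase in the \emph{logarithm} of its regret norm, which limits the
total loss from overshooting. For Theorem~\ref{thm:intro-fast}, the values of a polynomial at its
$\eta$-KKT points fill only $O_\eta(1)$ intervals of length $O_\eta(\eta)$, and a monotone method
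soon crosses them. The first lower bound shows why monotonicity matters there. Simultaneous $\RMp$
can hold its own effective step size at the boundary of stability, and then oscillate with
amplitude $\Theta(\epsilon)$ for $\Omega(1/\epsilon^2)$ rounds.

Table~\ref{tab} compares the bounds. Appendix~\ref{app:related} discusses other related work and
the origins of our tools.

\section{Preliminaries}

\paragraph{Notation}
We follow the notation of \citet{Source}. Subscripts index players, superscripts index rounds, and
$\vx[a]$ is a coordinate of $\vx$. We write $[\cdot]^+$ for the coordinatewise positive part and
$\log^+z=\max\{0,\log z\}$. A subscript on $O(\cdot)$ or $\Theta(\cdot)$ lists the parameters whose
dependence is displayed. Without a subscript, only absolute constants are hidden. Throughout,
$0<\epsilon\le1/2$.

\subsection{Potential games and constrained optimization}

Let $\cX=\Delta(\cA_1)\times\dots\times\Delta(\cA_n)$, with $m_i=|\cA_i|$ and $m=\max_im_i$. We
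maximize a function $u$ that is differentiable near $\cX$ and \emph{$L$-smooth}, that is,
$\|\nabla u(\vx)-\nabla u(\vx')\|_2\le L\|\vx-\vx'\|_2$ on $\cX$. We scale $u$ so that it is
\emph{normalized}: for all $i$ and $\vx\in\cX$, any two entries of $\nabla_{\vx_i}u(\vx)$ differ by
at most $1$. Changing one block at a time shows that $\urange:=\max_\cX u-\min_\cX u\le n$. Define
\[
\BR(\vx_i,\vu_i)=\max_a\vu_i[a]-\langle\vx_i,\vu_i\rangle,\qquad
\KKT(\vx)=\sum_{i=1}^n\BR(\vx_i,\nabla_{\vx_i}u(\vx))\le n.
\]
An \emph{$\epsilon$-KKT point} is a point with $\KKT(\vx)\le\epsilon$.

In a \emph{potential game}, each player $i$ has a multilinear utility $u_i$ of range at most $1$,
and there is a multilinear $\Phi$ such that each $u_i-\Phi$ is independent of $\vx_i$ on $\cX$. The
game has \emph{identical interests} if $u_i=\Phi$ for all $i$. Player $i$'s vector of action
utilities differs from $\nabla_{\vx_i}\Phi$ by a multiple of $\bm1$, which affects neither the gaps
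nor the algorithm. We therefore treat a potential game as the normalized objective $u=\Phi$. A
profile is an \emph{$\epsilon$-Nash equilibrium} if every player's gap is at most $\epsilon$, so
every $\epsilon$-KKT point is one.

\subsection{Online learning and regret matching$^+$}

Player $i$ starts with regrets $\vr_i^{(0)}\ge\bm0$ and a strategy $\vx_i^{(1)}$ such that
$\vr_i^{(0)}=\|\vr_i^{(0)}\|_1\vx_i^{(1)}$. On receiving $\vu_i^{(t)}$, it sets
\[
\vg_i^{(t)}=\vu_i^{(t)}-\langle\vx_i^{(t)},\vu_i^{(t)}\rangle\bm1,\qquad
\vr_i^{(t)}=[\vr_i^{(t-1)}+\vg_i^{(t)}]^+,\qquad
\vx_i^{(t+1)}=\vr_i^{(t)}/\|\vr_i^{(t)}\|_1,
\]
keeping its strategy if $\vr_i^{(t)}=\bm0$. Its \emph{regret}
$\max_a\sum_{t\le T}\vg_i^{(t)}[a]$ is at most $\|\vr_i^{(T)}\|_2$, because
$\vr_i^{(T)}\ge\sum_{t\le T}\vg_i^{(t)}$.

\paragraph{Simultaneous and alternating updates}
\emph{Simultaneous} updates use $\vu_i^{(t)}=\nabla_{\vx_i}u(\vx^{(t)})$. \emph{Alternating}
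updates use $\vu_i^{(t)}=\nabla_{\vx_i}u(\vx_{<i}^{(t+1)},\vx_{\ge i}^{(t)})$. In the
\emph{$\epsilon$-lazy} version of either, a player with
$\BR(\vx_i^{(t)},\vu_i^{(t)})\le\epsilon$ leaves its regrets and strategy unchanged. Updates are
not lazy unless we say so.

\paragraph{Quantities along a run}
We write $G^{(t)}=\KKT(\vx^{(t)})$ and
\begin{align*}
N_i^{(t)}&=\|\vr_i^{(t)}\|_2, &
\vd_i^{(t)}&=\vr_i^{(t)}-\vr_i^{(t-1)}, &
\beta_i^{(t)}&=\BR(\vx_i^{(t)},\vu_i^{(t)}),\\
S_i^{(t)}&=\|\vr_i^{(t)}\|_1, &
M_i^{(t)}&=\|\vd_i^{(t)}\|_2/S_i^{(t)}, &
F_i^{(t)}&=\langle\vx_i^{(t+1)}-\vx_i^{(t)},\vu_i^{(t)}\rangle,
\end{align*}
with the convention $0/0=0$. Thus $\beta$ is the gap the player observes, $M$ is the relative
change in its regrets, and $F$ is its first-order gain. Finally,
$\delta=\min(\{1\}\cup\{N_i^{(t)}:N_i^{(t)}>0\})$. The minimum exists because each $N_i^{(t)}$ is
nondecreasing (Lemma~\ref{lem:step}). By the same lemma, a player that starts from zero has a
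first nonzero regret norm at least as large as the gap it observed in that round.

\section{Convergence of regret matching$^+$}\label{sec:upper}

We first collect the facts about a single update. Items (i) and (iii) below, and the bound
$F\ge\beta^2/S'$, are essentially due to \citet{Source}. The idea that $F$ also pays for the growth
of $N$ is due to \citet{DJ26}. A proof is included in Appendix~\ref{app:upper}.

\begin{lemma}[One update]\label{lem:step}
Fix a player $i$ and a round, drop the indices, and use primes for values after the update. Then
\begin{enumerate}
\item[(i)] $\beta^2\le\|\vd\|_2^2\le N'^2-N^2\le\|\vg\|_2^2$;
\item[(ii)] $F=\dfrac{N'^2-N^2}{2S'}+\dfrac{S'M^2}{2}$, and
$\dfrac{N'^2-N^2}{2S'}\ge\max\Big\{\dfrac{N'-N}{2\sqrt m},\dfrac{S'M^2}{2}\Big\}$;
\item[(iii)] $\|\vx'-\vx\|_2\le\|\vx'-\vx\|_1\le2\sqrt{m_i}\,M$;
\item[(iv)] $F\ge S'M^2\ge\beta^2/S'$, and $(N'-N)/(2\sqrt m)\le F\le2(N'-N)$.
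\end{enumerate}
For a skipped update, the statements that do not involve $\beta$ hold trivially.
\end{lemma}

\subsection{Constrained optimization and simultaneous updates}

A player with small regrets can move far and lower the objective. Waiting for all regrets to
become large does not help, since some of them may stay small forever. We instead bound the total
movement of each player while its regrets are small. Let $\Lambda(R)=1+2\log^+(R/\delta)$.

\begin{lemma}[Total movement]\label{lem:move}
For every player $i$ and every $R\ge0$,
$\sum_{t\ge1:\,N_i^{(t)}\le R}(M_i^{(t)})^2\le\Lambda(R)$.
\end{lemma}

\begin{proof}
Rounds with $N'=0$ contribute nothing. Otherwise Lemma~\ref{lem:step}(i) and $S'\ge N'$ give
$M^2\le1-(N/N')^2$. There is at most one round with $N=0<N'$, and it contributes at most $1$. When
$N>0$, the inequality $1-z\le\log(1/z)$ gives $M^2\le2\log(N'/N)$. The norms are nondecreasing, so
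these terms telescope to at most $2\log^+(R/\delta)$.
\end{proof}

\begin{theorem}\label{thm:smooth}
Run $\RMp$ from any initialization on an $L$-smooth function $u$, and let
\[
B=\sum_{i=1}^nN_i^{(0)}+2\sqrt m\,\urange+4nm^{3/2}L\,\Lambda(4mL).
\]
Under either update order, lazy or not, $\sum_iN_i^{(T)}\le B$ for all $T$. Without laziness,
\[
\sum_{t=1}^\infty\KKT(\vx^{(t)})^2\le
\begin{cases}
B^2&\text{for simultaneous updates},\\
2B^2+16n^3mL^2\Lambda(B)&\text{for alternating updates}.
\end{cases}
\]
\end{theorem}

\begin{proof}
Apply the quadratic lower bound for $L$-smooth functions, once per round for simultaneous updates
and once per player for alternating updates. In both cases, Lemma~\ref{lem:step}(ii,iii) gives
\begin{align}
u(\vx^{(t+1)})-u(\vx^{(t)})
&\ge\sum_i\Big(F_i^{(t)}-\frac L2\|\vx_i^{(t+1)}-\vx_i^{(t)}\|_2^2\Big)\notag\\
&\ge\sum_i\Big(\frac{(N_i^{(t)})^2-(N_i^{(t-1)})^2}{2S_i^{(t)}}
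 +\Big(\frac{S_i^{(t)}}2-2m_iL\Big)(M_i^{(t)})^2\Big)\label{eq:ascent}\\
&\ge\sum_i\frac{N_i^{(t)}-N_i^{(t-1)}}{2\sqrt m}
 -2mL\sum_{i:\,N_i^{(t)}\le4mL}(M_i^{(t)})^2.\notag
\end{align}
Summing over $t\le T$ and using Lemma~\ref{lem:move},
\[
\urange\ge\frac1{2\sqrt m}\sum_i(N_i^{(T)}-N_i^{(0)})-2nmL\,\Lambda(4mL).
\]
This is the first claim. Minkowski's inequality and Lemma~\ref{lem:step}(i) now give
\begin{equation}\label{eq:mink}
\Big(\sum_{t\le T}\Big(\sum_i\|\vd_i^{(t)}\|_2\Big)^2\Big)^{1/2}
\le\sum_i\Big(\sum_{t\le T}\|\vd_i^{(t)}\|_2^2\Big)^{1/2}\le\sum_iN_i^{(T)}\le B.
\end{equation}
For simultaneous updates, $G^{(t)}=\sum_i\beta_i^{(t)}\le\sum_i\|\vd_i^{(t)}\|_2$, which finishes
that case. For alternating updates, $\BR(\vx_i,\cdot)$ is $\sqrt2$-Lipschitz in $\ell_2$, so
\begin{equation}\label{eq:altgap}
G^{(t)}\le\sum_i\|\vd_i^{(t)}\|_2+\sqrt2\,nL\,\|\vx^{(t+1)}-\vx^{(t)}\|_2.
\end{equation}
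Lemmas~\ref{lem:step}(iii) and~\ref{lem:move} give
$\sum_t\|\vx^{(t+1)}-\vx^{(t)}\|_2^2\le4nm\Lambda(B)$. Squaring \eqref{eq:altgap} and summing
over $t$ completes the proof.
\end{proof}

Theorem~\ref{thm:intro-smooth} follows, since each iterate that is not an $\epsilon$-KKT point adds
more than $\epsilon^2$ to the sum. One can also fix $\delta$ in advance without knowing $L$.
Initial regrets of norm $\rho\le1$ give $\delta=\rho$, so even a very small $\rho$ costs only a
factor $\log^2(e/\rho)$. Laziness has a similar effect.

\begin{corollary}
From zero regrets, $(\epsilon/n)$-lazy $\RMp$ reaches an $\epsilon$-KKT point within
$O_\epsilon(\log^2(1/\epsilon)/\epsilon^2)$ rounds, under either update order.
\end{corollary}

\begin{proof}
Every update has $\|\vd_i^{(t)}\|_2>\epsilon/n$. Hence $\delta\ge\epsilon/n$, and by
\eqref{eq:mink} at most $n^2B^2/\epsilon^2$ rounds contain an update. A round with no update has
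$G^{(t)}\le\epsilon$.
\end{proof}

\paragraph{Two-player potential games}
With two players, the dependence on $\delta$ can be removed. We evaluate the move of the player
with small regrets against the utility vector of the \emph{next} round. The resulting loss is
bounded by the additive growth of its regret norm, however small that norm is.

\begin{lemma}\label{lem:next}
For any sequence of utilities, $\RMp$ satisfies
$\langle\vx^{(t+1)}-\vx^{(t)},\vu^{(t+1)}\rangle\ge-(N^{(t+1)}-N^{(t-1)})$.
\end{lemma}

\begin{theorem}\label{thm:twosim}
In any two-player potential game, simultaneous $\RMp$ started from zero regrets satisfies
$N_1^{(T)}+N_2^{(T)}\le16m^{3/2}$ for all $T$, and $\sum_{t=1}^\infty\KKT(\vx^{(t)})^2\le256m^3$.
\end{theorem}

Both proofs are in Appendix~\ref{app:upper}.

\subsection{Faster rates in potential games and polynomial optimization}

A $1/\epsilon^2$ bound usually comes from dividing the range of the objective by a gain of
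$\epsilon^2$ per round. For a polynomial this is wasteful, because the points with gap about
$\epsilon$ account for only a small part of the range.

\begin{lemma}[Values at approximate KKT points]\label{lem:sard}
For all $n,m,k$ there is a constant $C$ with the following property. For every normalized
polynomial $u$ of degree at most $k$ and every $\eta>0$, the set
\[
V(u,\eta)=\{u(\vx):\vx\in\cX,\ \KKT(\vx)\le\eta\}
\]
is a union of at most $C$ intervals, each of length at most $C\eta$. Points count as intervals.
\end{lemma}

This is a version of the quantitative Sard theorem of \citet{Yomdin83} for the KKT gap. The
difficulty specific to our setting is that a small gap does not imply a small gradient along the
current face, since a rarely played action may be very bad. In Appendix~\ref{app:upper} we first
absorb this at the cost of a factor $\log(1/\eta)$, and then show that semialgebraicity forces
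that factor to disappear.

\begin{lemma}[Counting rounds]\label{lem:count}
Let $u$ and $C$ be as in Lemma~\ref{lem:sard}, and suppose that $u(\vx^{(t)})$ is nondecreasing.
\begin{enumerate}
\item[(i)] Let $\mathcal T$ be a set of rounds with $G^{(t)}\le2\eta$. If
$u(\vx^{(t+1)})-u(\vx^{(t-1)})\ge\gamma>0$ for all $t\in\mathcal T\setminus\{1\}$, then
$|\mathcal T|\le2C+4C^2\eta/\gamma$.
\item[(ii)] If $u(\vx^{(t+1)})-u(\vx^{(t-1)})\ge\alpha(G^{(t)})^2$ for all $t\ge2$, where
$0<\alpha\le1$, then at most $(4Cn+8C^2)/(\alpha\epsilon)$ rounds have $G^{(t)}>\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $t_1<t_2<t_3$ lie in $\mathcal T$, then $u(\vx^{(t_3)})-u(\vx^{(t_1)})\ge\gamma$. So each of the
intervals that make up $V(u,2\eta)$ contains the values of at most $2+4C\eta/\gamma$ rounds of
$\mathcal T$. This proves (i). For (ii), apply (i) with $\gamma=\alpha\eta^2$ to the rounds with
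$G^{(t)}\in(\eta,2\eta]$, for each $\eta=2^j\epsilon<n$, $j\ge0$. There are at most
$(2Cn+4C^2)/(\alpha\eta)$ such rounds, and we sum the geometric series.
\end{proof}

Alternating $\RMp$ never decreases the potential of a game, whatever the size of the regrets. This
leads to the following precise form of Theorem~\ref{thm:intro-fast}.

\begin{theorem}\label{thm:fast}
There is a constant $C'=C'(n,m)$ such that, in every potential game, alternating $\RMp$ started
from zero regrets has the following properties.
\begin{enumerate}
\item[(i)] At most $C'/(\delta\epsilon)$ rounds have $\KKT(\vx^{(t)})>\epsilon$.
\item[(ii)] If $n=2$, at most $C'/\epsilon$ rounds have $\KKT(\vx^{(t)})>\epsilon$.
\item[(iii)] The $\epsilon$-lazy version stops at an $\epsilon$-Nash equilibrium within
$C'\log(1/\epsilon)/\epsilon$ rounds.
\end{enumerate}
\end{theorem}

For other polynomials, or for simultaneous updates, large initial regrets supply the monotonicity.

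\begin{theorem}\label{thm:poly}
Let $u$ be a normalized $L$-smooth polynomial of degree at most $k$, where $L>0$, and suppose that
$N_i^{(0)}\ge4m_iL$ for all $i$. Under either update order, at most
$C''(1+\sum_iN_i^{(0)})/\epsilon$ rounds of $\RMp$ have $\KKT(\vx^{(t)})>\epsilon$, where
$C''=C''(n,m,k)$.
\end{theorem}

The initialization behind the $O_\epsilon(1/\epsilon^4)$ bound of \citet{Source} has
$N_i^{(0)}=\max\{2m_i,9m_iL\}$, so it meets this condition. Both theorems are proved in
Appendix~\ref{app:upper}.

\section{Lower bounds for regret matching$^+$}\label{sec:lower}

All results in this section use the standard initialization. The proofs are in
Appendix~\ref{app:lower}.

\paragraph{Simultaneous updates}
For small $\eta>0$, let $h=3\eta^2$ and
\begin{equation}\label{eq:game}
\mA=\begin{bmatrix}
-1&1&h&-\frac{10}3+2\eta-h\\[2pt]
1&-1&h&-\frac{10}3-2\eta-h\\[2pt]
h&h&2h&-\frac43-4h\\[2pt]
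-\frac{10}3+2\eta-h&-\frac{10}3-2\eta-h&-\frac43-4h&6h
\end{bmatrix}.
\end{equation}
The fourth action serves only to set the regrets in the first round, a device we take from
\citet{Source}. Afterwards, the players overshoot back and forth between the first two actions.
This oscillation grows when $\|\vr\|_1<1$ and shrinks when $\|\vr\|_1>1$. The oscillation itself
raises $\|\vr\|_1$, while a slow drift toward the third action lowers it. The two effects balance
at amplitude $\Theta(\eta)$, and the drift lasts for $\Omega(1/\eta^2)$ rounds.

\begin{theorem}\label{thm:lowersim}
There is an absolute constant $c>0$ such that the following holds for all sufficiently small
$\epsilon$. In the identical-interest game with payoff matrix $\mA/5$ and $\eta=20\epsilon$, none
of the first $c/\epsilon^2$ iterates of simultaneous $\RMp$ is an $\epsilon$-Nash equilibrium.
Moreover, $\delta\ge2/15$.
\end{theorem}

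Since $\mA$ is symmetric, each player's run is also the run of $\RMp$ on the quadratic
$\vx\mapsto\vx^\top\mA\vx/10$ over a single simplex, where the two update orders coincide. So the
exponent in Theorem~\ref{thm:smooth} is tight for both orders, and the condition on the initial
regrets in Theorem~\ref{thm:poly} cannot be dropped. The instance has to depend on $\epsilon$,
because square summability of the gaps gives $o(1/\epsilon^2)$ rounds on any fixed instance.

\paragraph{Alternating updates}
\citet[Lemma C.4]{Source} noted that $\RMp$ is slow to exploit a small advantage when it is given
large regrets. The next game creates that situation from the standard initialization.

\begin{proposition}\label{prop:loweralt}
Let $\epsilon\le1/32$. In the identical-interest game with payoff matrix
$\left[\begin{smallmatrix}1-4\epsilon&1/2\\1&0\end{smallmatrix}\right]$, none of the first
$1/(32\epsilon)$ iterates of alternating $\RMp$ is an $\epsilon$-Nash equilibrium. Moreover,
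$\delta\ge1/16$.
\end{proposition}

\paragraph{The dependence on $\delta$}
A player with tiny regrets can jump a constant distance while at most doubling its regret norm, so
it can make about $\log(1/\delta)$ jumps. We build an objective in which each jump reverses the
preference of a second player, whose growing regrets make it slower and slower to respond.

\begin{theorem}\label{thm:lowerdelta}
There is an absolute constant $c>0$ such that the following holds for either update order and
every integer $T\ge1$. There is a normalized $1$-smooth function with $n=m=2$ on which $\RMp$ has
$\KKT(\vx^{(t)})\ge c$ for all $t\le T$, and $\log(1/\delta)=\Theta(\sqrt T)$.
\end{theorem}

\section{Future research}

We have determined the worst-case exponent of $1/\epsilon$ for $\RMp$ on smooth objectives and in
potential games, under both update orders. Three questions remain. First, the factors
$1/\epsilon^2$ and $\log^2(1/\delta)$ are each necessary, but we have not shown that their product
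is. Second, we do not know whether the constant in Theorem~\ref{thm:fast} can be polynomial in $n$
and $m$. Third, the objective in Theorem~\ref{thm:lowerdelta} is not multilinear. Is any dependence
on $\delta$ needed in potential games with three or more players?

\appendix

\section{Further related work}\label{app:related}

The closest papers are \citet{Source} and \citet{DJ26}. For alternating updates on smooth
objectives, the latter uses a budget for the loss caused by blocks with small regrets, and
Lemma~\ref{lem:move} serves the same purpose. We do not claim the exponent in the alternating case
of Theorem~\ref{thm:smooth} as new. Our comparison with \citet{DJ26} is based on their summary of
results. We did not have their proofs, so we do not compare constants, and none of our arguments
depends on their paper.

The logarithmic telescoping in Lemma~\ref{lem:move} is standard in the analysis of AdaGrad
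\citep{Ward20}. \citet{Farina23} identified the instability of $\RMp$ at small regrets, which
Theorem~\ref{thm:lowerdelta} exploits. Constants that depend on the first nonzero regret vector
also occur for predictive variants in zero-sum games \citep{Zhang25,Sullins26,Nguyen26}.
\citet{Nguyen26} separate alternating from simultaneous updates for one such variant. Our
separation concerns $\RMp$ itself, in potential games.

Selecting a semialgebraic curve through the level sets, as we do for Lemma~\ref{lem:sard}, is an
idea from the study of gradient trajectories \citep{Kurdyka98,DK21}. \citet{Josz23} proves length
bounds for gradient descent on definable functions. For follow the regularized leader,
\citet{FTRLa} prove exponential lower bounds in potential games, and \citet{FTRLb} show that smooth
and analytic objectives behave differently.

The oscillation in Theorem~\ref{thm:lowersim} resembles gradient descent at the \emph{edge of
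stability} \citep{Cohen21}. Our nearly conserved quantity is modeled on the self-stabilization
dynamics of \citet{Damian22}. There the feedback comes from third derivatives of the objective.
Here the objective is quadratic, and the feedback comes from normalizing the regrets. Oracle lower
bounds of order $1/\epsilon^2$ \citep{Carmon17} cover much larger classes of algorithms, but their
dimension grows with $1/\epsilon$.

\section{Further background}\label{app:background}

A set is \emph{semialgebraic} if it is a finite Boolean combination of sets defined by polynomial
inequalities. A map is semialgebraic if its graph is. We use four standard facts
\citep{BCR98,vdD98}.
\begin{enumerate}
\item[(S1)] \emph{Quantifier elimination.} A set defined by a first-order formula in polynomial
inequalities over $\R$ is semialgebraic.
\item[(S2)] \emph{Choice.} If $E\subseteq\R^p\times\R^q$ is semialgebraic, then $E$ contains the
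graph of a semialgebraic map defined on the projection of $E$ to $\R^p$.
\item[(S3)] \emph{Uniform monotonicity.} Let $V\subseteq\R^p\times\R$ and $\xi:V\to\R^q$ be
semialgebraic. There is an integer $K$ such that, for every $z\in\R^p$, the fiber
$\{v:(z,v)\in V\}$ is a union of at most $K$ points and open intervals, and on each of these
intervals every coordinate of $\xi(z,\cdot)$ is $C^1$ and monotone.
\item[(S4)] \emph{Power asymptotics.} A semialgebraic function $\ell:(0,1)\to\R$ either vanishes
near $0$, or satisfies $\ell(\eta)=(a+o(1))\eta^\theta$ as $\eta\to0$ for some $a\ne0$ and rational
$\theta$.
\end{enumerate}

\section{Omitted proofs}

\subsection{Proofs from Section~\ref{sec:upper}}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
We have $\vr=S\vx$, so $\langle\vr,\vg\rangle=0$. Also $\vd=\max(\vg,-\vr)$ coordinatewise, so
$\langle\vr,\vd\rangle\ge0$. Therefore
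\[
N^2+\|\vd\|_2^2\le\|\vr+\vd\|_2^2=N'^2\le\|\vr+\vg\|_2^2=N^2+\|\vg\|_2^2.
\]
A best action $a$ has $\vd[a]=\vg[a]=\beta$. This proves (i). If $\vr'=\bm0$, then (i) gives
$\vr=\vd=\bm0$ and the other claims are trivial. Assume now that $\vr'\ne\bm0$.

Since $\vd=\vg$ on the support of $\vr'$,
\[
S'F=\langle\vr',\vg\rangle=\langle\vr',\vd\rangle=\tfrac12\big(N'^2-N^2+\|\vd\|_2^2\big).
\]
This is the identity in (ii). The inequality in (ii) follows from $S'\le\sqrt m\,N'$ and (i). For
(iii), observe that $S'(\vx'-\vx)=\vd-\langle\bm1,\vd\rangle\vx$, which has $\ell_1$ norm at most
$2\|\vd\|_1\le2\sqrt{m_i}\|\vd\|_2$. The lower bounds in (iv) follow from (i) and (ii). For the
upper bound, $F\le(N'^2-N^2)/S'\le2(N'-N)$ because $S'\ge N'\ge N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:next}]
The left-hand side equals $-\langle\vx^{(t)},\vg^{(t+1)}\rangle$. We have
$\vr^{(t+1)}\ge\vr^{(t-1)}+\vg^{(t)}+\vg^{(t+1)}$ coordinatewise, and
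$\langle\vx^{(t)},\vg^{(t)}\rangle=0$. Since $\vr^{(t-1)}$ is a nonnegative multiple of $\vx^{(t)}$,
\[
\langle\vx^{(t)},\vg^{(t+1)}\rangle
\le\langle\vx^{(t)},\vr^{(t+1)}\rangle-\langle\vx^{(t)},\vr^{(t-1)}\rangle
\le\|\vx^{(t)}\|_2\,(N^{(t+1)}-N^{(t-1)})\le N^{(t+1)}-N^{(t-1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twosim}]
Fix $T$. Let $\tau\in\{0,\dots,T\}$ be the largest index at which some player $j$ has
$N_j^{(\tau)}<2m$, and let $i$ be the other player.

For $t\le\tau$, split the change in potential by moving $i$ first and $j$ second. Since
$\vu_j^{(t+1)}$ is the utility vector of $j$ against $\vx_i^{(t+1)}$,
\[
\Phi(\vx^{(t+1)})-\Phi(\vx^{(t)})=F_i^{(t)}+\langle\vx_j^{(t+1)}-\vx_j^{(t)},\vu_j^{(t+1)}\rangle.
\]
Now sum over $t\le\tau$, using Lemmas~\ref{lem:step}(iv) and~\ref{lem:next}. As
$\|\vg_j^{(\tau+1)}\|_2\le\sqrt m$, we have $N_j^{(\tau+1)}\le2m+\sqrt m$, and so
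\begin{equation}\label{eq:early}
\Phi(\vx^{(\tau+1)})-\Phi(\vx^{(1)})
\ge\frac{N_i^{(\tau)}}{2\sqrt m}-N_j^{(\tau)}-N_j^{(\tau+1)}
\ge\frac{N_i^{(\tau)}}{2\sqrt m}-5m.
\end{equation}

For $\tau<t\le T$, put $\bm w_l=\vx_l^{(t+1)}-\vx_l^{(t)}$. Let $\mathbf U$ be the payoff matrix of
Player~1, shifted by a constant so that its entries lie in $[-1/2,1/2]$. The mixed second
differences of $\Phi$ and $u_1$ agree, so
\[
\Phi(\vx^{(t+1)})-\Phi(\vx^{(t)})=F_1^{(t)}+F_2^{(t)}+\bm w_1^\top\mathbf U\bm w_2.
\]
By Lemma~\ref{lem:step}(iii), the last term has absolute value at most
$\frac12\|\bm w_1\|_1\|\bm w_2\|_1\le m\sum_l(M_l^{(t)})^2$. Both players have $S_l^{(t)}\ge2m$, so
Lemma~\ref{lem:step}(ii) shows that the potential rises by at least
$\sum_l(N_l^{(t)}-N_l^{(t-1)})/(2\sqrt m)$. Adding these inequalities to \eqref{eq:early},
\[
2\ge\Phi(\vx^{(T+1)})-\Phi(\vx^{(1)})\ge\frac{N_1^{(T)}+N_2^{(T)}-2m}{2\sqrt m}-5m.
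\]
Hence $N_1^{(T)}+N_2^{(T)}\le16m^{3/2}$. The bound on the gaps follows as in \eqref{eq:mink}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sard}]
There are finitely many choices of $m_1,\dots,m_n\le m$, so we may fix one. Identify a polynomial
with its coefficient vector. By (S1), the set of tuples $(u,\eta,v,\vx)$ such that $u$ is
normalized, $\eta>0$, $\vx\in\cX$, $u(\vx)=v$, and $\KKT(\vx)\le\eta$ is semialgebraic. By (S2), we
can choose such a point $\vx=\xi(u,\eta,v)$ semialgebraically for all $v\in V(u,\eta)$. By (S3),
there is a $K$, independent of $u$ and $\eta$, such that $V(u,\eta)$ is a union of at most $K$
points and open intervals on which the coordinates of $v\mapsto\xi(u,\eta,v)$ are $C^1$ and
monotone.

\emph{A bound with a logarithm.}
Let $\eta\le1$, let $I$ be one of these open intervals, and write $\vx(v)=\xi(u,\eta,v)$. Let
$\vg_i=\nabla_{\vx_i}u-\langle\vx_i,\nabla_{\vx_i}u\rangle\bm1$, evaluated at $\vx(v)$. Every entry
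of $\vg_i$ lies in $[-1,\eta]$, and
\[
\vx_i[a]\,\vg_i[a]=-\sum_{b\ne a}\vx_i[b]\,\vg_i[b]\ge-\eta.
\]
Thus $|\vg_i[a]|\le\min\{1,\eta/\vx_i[a]\}$, where $\eta/0=\infty$. Differentiating $u(\vx(v))=v$
and using $\langle\bm1,\dot\vx_i\rangle=0$ gives $1=\sum_{i,a}\vg_i[a]\,\dot\vx_i[a]$. Each
coordinate of $\vx(v)$ is monotone with values in $[0,1]$, so a change of variables yields
\[
|I|\le\sum_{i,a}\int_I\min\Big\{1,\frac\eta{\vx_i[a]}\Big\}\,|\dot\vx_i[a]|\,dv
\le nm\int_0^1\min\Big\{1,\frac\eta p\Big\}\,dp=nm\,\eta\,\Big(1+\log\frac1\eta\Big).
\]
So $V(u,\eta)$ has measure at most $Knm\,\eta(1+\log(1/\eta))$.

\emph{Removing the logarithm.}
Let $\ell(\eta)$ be the supremum of $v'-v$ over all normalized $u$ of degree at most $k$ and all
intervals $[v,v']\subseteq V(u,\eta)$. Then $0\le\ell\le n$, and $\ell$ is semialgebraic by (S1).
We have shown that $\ell(\eta)\le Knm\,\eta(1+\log(1/\eta))$ for $\eta\le1$, which excludes any
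exponent $\theta<1$ in (S4). Hence $\ell(\eta)/\eta$ is bounded near $0$. Since $\ell\le n$, it is
bounded on $(0,\infty)$. We take $C=\max\{K,\sup_\eta\ell(\eta)/\eta\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
The potential is a normalized polynomial of degree at most $n$. By multilinearity,
$\Phi(\vx^{(t+1)})-\Phi(\vx^{(t)})=\sum_iF_i^{(t)}\ge0$. Summing over rounds and using
Lemma~\ref{lem:step}(iv) gives $N_i^{(t)}\le2\sqrt m\,n$, and hence $S_i^{(t)}\le2mn$. This holds
with or without laziness.

Fix a round $t$. In the lazy case, assume that it contains an update. Let $j$ maximize
$M_j^{(t)}$, and write $M=M_j^{(t)}$. A player who updates has
$\beta_i^{(t)}\le S_i^{(t)}M_i^{(t)}\le2mnM$. A player who skips has a smaller observed gap than
one who updates, so it satisfies the same bound $\beta_i^{(t)}\le2mnM$.

The benefit of a fixed deviation from $\vx_i^{(t)}$ is multilinear in the other players'
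strategies and takes values in $[-1,1]$. It is therefore $1$-Lipschitz in $\ell_1$ in each of those
strategies. By Lemma~\ref{lem:step}(iii),
\begin{equation}\label{eq:GM}
G^{(t)}\le\sum_i\Big(\beta_i^{(t)}+\sum_{l<i}\|\vx_l^{(t+1)}-\vx_l^{(t)}\|_1\Big)\le4mn^2M.
\end{equation}
Lemma~\ref{lem:step}(iv) also gives
\begin{equation}\label{eq:gainM}
\Phi(\vx^{(t+1)})-\Phi(\vx^{(t)})\ge S_j^{(t)}M^2=\|\vd_j^{(t)}\|_2\,M.
\end{equation}

(i) If $M>0$, then $S_j^{(t)}\ge\delta$. If $M=0$, then $G^{(t)}=0$. By \eqref{eq:GM} and
\eqref{eq:gainM}, Lemma~\ref{lem:count}(ii) applies with $\alpha=\delta/(16m^2n^4)$.

(ii) Let $n=2$ and $t\ge2$. The gap of Player~1 at $\vx^{(t)}$ is $\beta_1^{(t)}$. Player~2
obtained $\vx_2^{(t)}$ by updating against $\vx_1^{(t)}$, so its gap at $\vx^{(t)}$ is
$\beta_2^{(t-1)}-F_2^{(t-1)}\le\beta_2^{(t-1)}$. Therefore
\[
\Phi(\vx^{(t+1)})-\Phi(\vx^{(t-1)})\ge F_1^{(t)}+F_2^{(t-1)}
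\ge\frac{(\beta_1^{(t)})^2+(\beta_2^{(t-1)})^2}{4m}\ge\frac{(G^{(t)})^2}{8m},
\]
and Lemma~\ref{lem:count}(ii) applies with $\alpha=1/(8m)$.

(iii) In a round with an update, the first player to update observes its gap at $\vx^{(t)}$, so
$G^{(t)}>\epsilon$. Player $j$ also updates, so $\|\vd_j^{(t)}\|_2>\epsilon$. By \eqref{eq:GM} and
\eqref{eq:gainM}, the potential rises by at least $\epsilon G^{(t)}/(4mn^2)$. By
Lemma~\ref{lem:count}(i), at most $2C+16C^2mn^2/\epsilon$ such rounds have
$G^{(t)}\in(\eta,2\eta]$, for any $\eta$. The range $(\epsilon,n]$ is covered by
$\lceil\log_2(n/\epsilon)\rceil$ intervals of this form. In the first round with no update, the
iterate is an $\epsilon$-Nash equilibrium, and it never changes again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We always have $S_i^{(t)}\ge N_i^{(0)}\ge4m_iL$, so the coefficient of $(M_i^{(t)})^2$ in
\eqref{eq:ascent} is nonnegative. Lemma~\ref{lem:step}(ii) then gives both
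\[
\sum_iN_i^{(t)}\le B_0:=\sum_iN_i^{(0)}+2\sqrt m\,n
\qquad\text{and}\qquad
u(\vx^{(t+1)})-u(\vx^{(t)})\ge\sum_i\frac{\|\vd_i^{(t)}\|_2^2}{2S_i^{(t)}}.
\]
By Cauchy--Schwarz, the last sum is at least $(\sum_i\|\vd_i^{(t)}\|_2)^2/(2\sqrt m\,B_0)$.
Lemma~\ref{lem:step}(iii) gives $L\|\vx_i^{(t+1)}-\vx_i^{(t)}\|_2\le\|\vd_i^{(t)}\|_2/2$.
Inequality \eqref{eq:altgap} holds under either order, and it now shows that
$G^{(t)}\le(n+1)\sum_i\|\vd_i^{(t)}\|_2$. So Lemma~\ref{lem:count}(ii) applies with
$1/\alpha=2(n+1)^2\sqrt m\,B_0$.
\end{proof}

\subsection{Proofs from Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lowersim}]
For small $\eta$, the entries of the matrix \eqref{eq:game} lie in $[-4,1]$, so $\mA/5$ has range
at most $1$. By scale invariance, it suffices to run the algorithm on $\mA$ and show that each
player's gap stays at least $\eta/2$ for $\Omega(1/\eta^2)$ rounds. After scaling, this gap is
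$\eta/10=2\epsilon$. Since $\mA$ is symmetric, the two players always have the same regrets and
strategy, and we drop the player index.

\emph{The first round.}
The row averages of $\mA$ are $(-\frac56+\frac\eta2,-\frac56-\frac\eta2,-\frac13,-2)$, and their
mean is $-1$. So the first gap is $2/3$, and
\[
\vr^{(1)}=\Big(\frac16+\frac\eta2,\ \frac16-\frac\eta2,\ \frac23,\ 0\Big).
\]
In the scaled game this gives $\delta\ge2/15$.

\emph{Coordinates.}
For a regret vector with $\vr[4]=0$, let
\[
S=\vr[1]+\vr[2]+\vr[3],\qquad D=\vr[1]-\vr[2],\qquad W=3\vr[3]-S.
\]
When $D\ne0$ and $W>0$, define $p$ and $q$ by $D^2=\eta^2We^p$ and $S=1+\eta q$. Call such a vector
\emph{good} if $|p|\le1$, $|q|\le1$, and $1\le W\le3/2$. The vector $\vr^{(1)}$ has $p=q=0$ and
$W=1$. All $O(\cdot)$ terms below are uniform over good vectors and small $\eta$.

\emph{One update from a good vector.}
Let $\vx=\vr/S$, $s=\vx[1]-\vx[2]=D/S$, and $z=\vx[3]$. The first three entries of $\mA\vx$ are
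$(-s+hz,\ s+hz,\ h+hz)$, and $\vx^\top\mA\vx=-s^2+2hz\ge-1$. The fourth entry is at most $-4/3$, so
$\vr[4]$ stays zero. With $v=-s^2+hz$, the first three instantaneous regrets are
\[
(-s-v,\ \ s-v,\ \ h-v).
\]
In particular, the gap at $\vx$ is at least
\begin{equation}\label{eq:gaplower}
|s|-h\ge\frac{\eta e^{-1/2}}{1+\eta}-3\eta^2\ge\frac\eta2.
\end{equation}
These three instantaneous regrets are $O(\eta)$. On the other hand, $\vr[1]$ and $\vr[2]$ equal
$(2S-W)/6\pm D/2\ge1/12-O(\eta)$, and $\vr[3]=(S+W)/3\ge2/3-O(\eta)$. So none of the first three
coordinates is truncated. Using $3z-1=W/S$, the update is exactly
\[
D'=D\Big(1-\frac2S\Big),\qquad S'=S+\frac{3D^2}{S^2}-\frac{hW}S,\qquad W'=W+2h.
\]
Thus $D'\ne0$, $W'=W+6\eta^2$, and
\begin{align*}
p'&=p+2\log\frac{1-\eta q}{1+\eta q}-\log\Big(1+\frac{6\eta^2}W\Big)=p-4\eta q+O(\eta^2),\\
q'&=q+3\eta W\Big(\frac{e^p}{S^2}-\frac1S\Big)=q+3\eta W(e^p-1)+O(\eta^2).
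\end{align*}

\emph{A nearly conserved quantity.}
Let $H=2q^2+3W(e^p-1-p)$. By Taylor's theorem, an update from a good vector satisfies
\[
H'-H=4q\cdot3\eta W(e^p-1)+3W(e^p-1)\cdot(-4\eta q)+O(\eta^2)\le C_1\eta^2
\]
for an absolute constant $C_1>0$, because the two first-order terms cancel. If $H\le1$ and
$1\le W\le3/2$, the vector is good. Indeed, $q^2\le1/2$ and $e^p-1-p\le1/3$, while
$e^p-1-p\ge1/e>1/3$ whenever $|p|\ge1$.

Let $c_1=\min\{1/12,1/C_1\}$. Initially $H=0$ and $W=1$. By induction, for every
$t\le1+c_1/\eta^2$, the vector $\vr^{(t)}$ has $H\le C_1\eta^2(t-1)\le1$ and
$W=1+6\eta^2(t-1)\le3/2$, and so it is good. By \eqref{eq:gaplower}, the gap at $\vx^{(t+1)}$ is at
least $\eta/2$ for all these $t$. The theorem follows with $c=c_1/400$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loweralt}]
In round~1, Player~1 sees $(3/4-2\epsilon,1/2)$. Its gap is $1/8-\epsilon>\epsilon$, and
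$\vr_1^{(1)}=(1/8-\epsilon,0)$. Player~2 then gets $\vr_2^{(1)}=(1/4-2\epsilon,0)$, so
$\delta\ge1/16$. The first column is strictly dominant, so Player~2 plays it from then on, and
Player~1 sees $(1-4\epsilon,1)$ in every later round. The difference $\vr_1[1]-\vr_1[2]$ falls by
at most $4\epsilon$ per round. While it is nonnegative, the gap of Player~1 is
$4\epsilon\,\vx_1[1]\ge2\epsilon$. This covers all rounds $2\le t\le2+(1/8-\epsilon)/(4\epsilon)$,
and the upper limit exceeds $1/(32\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lowerdelta}]
Use the coordinates $y=\vx_1[1]-\vx_1[2]$ and $s=\vx_2[1]-\vx_2[2]$. For an objective $f(y,s)$, the
players receive $(\partial_yf)(1,-1)$ and $(\partial_sf)(1,-1)$. We first prescribe a run for each
player and then construct an $f$ that produces both. Let $\rho=1/(12\sqrt T)$.

\emph{Player 1.}
In round $t$, give Player~1 the vector $\sigma^{(t)}(\frac12,-\frac12)$, where $\sigma^{(1)}=1$.
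Call $t$ a \emph{switch} if $\sigma^{(t)}y^{(t+1)}\ge1/2$. Set $\sigma^{(t+1)}=-\sigma^{(t)}$ at a
switch, and $\sigma^{(t+1)}=\sigma^{(t)}$ otherwise. Then $\sigma^{(t)}y^{(t)}<1/2$ for all $t$, so
\begin{equation}\label{eq:quarter}
\beta_1^{(t)}=\tfrac12(1-\sigma^{(t)}y^{(t)})>\tfrac14.
\end{equation}
Here $\|\vg_1^{(t)}\|_2\le1$, so $N_1^{(t)}\le\sqrt t$ by Lemma~\ref{lem:step}(i).
Lemma~\ref{lem:step}(iv) then gives, for $t\le T$,
\begin{equation}\label{eq:stepsize}
\sigma^{(t)}(y^{(t+1)}-y^{(t)})=2F_1^{(t)}\ge\frac1{8\sqrt{2T}}>\rho.
\end{equation}
Let $t_1<\dots<t_K$ be the switches up to time $T$, and put $t_0=0$. Since $y^{(1)}=0$ and
$y^{(2)}=1$, we have $t_1=1$. During the rounds $t_{k-1}<t\le t_k$, the coordinate $y$ moves by at
least $1$, so the gains $F_1^{(t)}$ of these rounds sum to at least $1/2$. By
Lemma~\ref{lem:step}(iv), $K/2\le2N_1^{(T)}$. Hence $K\le4\sqrt T$.

\emph{Player 2.}
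For $0\le k\le K$, let $s_k=k/(4K)$ if $k$ is even, and $s_k=-1+(k-1)/(4K)$ if $k$ is odd. Any two
of these numbers differ by at least $1/(2K)>\rho$. Give Player~2 the vector $b_k(1,-1)$ in round
$t_k$, and the zero vector in all other rounds. We choose $b_k$ so that Player~2 moves from
$s_{k-1}$ to $s_k$.

Let $\delta_0=\rho\,2^{-4\sqrt T}$. The choice $b_1=-\delta_0$ gives the regret vector
$(0,\delta_0)$, which corresponds to $s_1=-1$. For $k\ge2$, the instantaneous regret is
$\vg=2b_k(\vx_2[2],-\vx_2[1])$. As $b_k$ varies, $\vg$ ranges over the line orthogonal to the
current regret vector $\vr$. The strategies with coordinates $s_{k-1}$ and $s_k$ make an angle
\[
|\arctan s_k-\arctan s_{k-1}|\le\frac\pi4+\arctan\frac14<\frac\pi3.
\]
So there is a $b_k$ for which $\vr+\vg$ is a positive multiple of the target strategy, and
$\|\vr+\vg\|_2\le2\|\vr\|_2$. Also $|b_k|\le\|\vg\|_2\le\|\vr+\vg\|_2$. By induction,
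$|b_k|\le2^{k-1}\delta_0$, and therefore $\sum_k|b_k|\le2^K\delta_0\le\rho$.

\emph{The objective.}
Fix a $C^\infty$ function $\psi$ that equals $1$ on $[0,\infty)$ and $-1$ on $(-\infty,-1/2]$. Fix
a $C^\infty$ function $\chi$ on $\R^2$, supported in the open unit disk, with $\chi(0,0)=1$. Let
$\hat y^{(t)}$ be the value of $y$ that Player~2 faces in round $t$. This is $y^{(t)}$ for
simultaneous updates and $y^{(t+1)}$ for alternating updates. Define
\[
f(y,s)=\frac{\psi(s)\,y}2+\sum_{k=1}^Kb_k\,(s-s_{k-1})\,
\chi\Big(\frac{y-\hat y^{(t_k)}}\rho,\frac{s-s_{k-1}}\rho\Big).
\]
The first and second derivatives of the $k$th summand are $O(|b_k|/\rho)$. Since
$\sum_k|b_k|\le\rho$, those of $f$ are bounded on $[-1,1]^2$ by an absolute constant.

Near the line $s=s_{k-1}$, all summands other than the $k$th vanish. So for $1\le k\le K$,
\[
\partial_yf(y,s_{k-1})=\frac{(-1)^{k-1}}2,\qquad
\partial_sf(y,s_{k-1})=b_k\,\chi\Big(\frac{y-\hat y^{(t_k)}}\rho,0\Big).
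\]
Similarly, $\partial_yf(y,s_K)=(-1)^K/2$ and $\partial_sf(y,s_K)=0$. For $t_{k-1}<t<t_k$,
inequality \eqref{eq:stepsize} gives $|\hat y^{(t)}-\hat y^{(t_k)}|>\rho$. Thus
$\partial_sf(\hat y^{(t)},s_{k-1})$ is $0$ in these rounds and $b_k$ in round $t_k$. Under either
order, Player~1 observes the gradient at $(y^{(t)},s^{(t)})$. By induction on $t$, the run of
$\RMp$ on $f$ agrees with the prescribed runs for $T$ rounds.

Finally, let $u=f/C_2$, where the absolute constant $C_2\ge1$ makes $u$ normalized and $1$-smooth.
The iterates are unchanged. By \eqref{eq:quarter}, $\KKT(\vx^{(t)})\ge1/(4C_2)$ for all $t\le T$.
The first regret norms are $1/(2C_2)$ and $\delta_0/C_2$, so $\delta=\delta_0/C_2$ and
$\log(1/\delta)=\Theta(\sqrt T)$.
\end{proof}

\end{document}
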